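# On the Minimality of the Bipartisan Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Brill, Seedig, and Suksompong proved that the bipartisan set is the unique most discriminating member of the class of stable, monotonic, regular, and composition-consistent tournament solutions. We give a short proof of a stronger statement: every member of this class *contains* the bipartisan set, in every tournament. The proof uses the minimax theorem and the reversal of paths, and it requires only the contraction half of stability. The characterization of the bipartisan set via local reversal symmetry follows as well.

## 1 Introduction

How many alternatives can a tournament solution discard without violating the usual axioms? Stability, monotonicity, regularity, and composition-consistency are all satisfied by the solution that discards nothing. They are also satisfied by the *bipartisan set* ($BP$) of Laffond et al. (1993), which is the support of the optimal strategy in the zero-sum game defined by the tournament.

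Laslier (1997, Thm. 6.3.10) characterized $BP$ with the help of an additional axiom called Copeland-dominance. Brandt et al. (2018, Cor. 3) did without this axiom. They showed that, among all solutions with the four properties above, $BP$ is the only one that minimizes the average number of chosen alternatives at every order. Their proof passes through an auxiliary property, *local reversal symmetry* ($LRS$). A doubling construction shows that stable solutions satisfy one half of $LRS$. A separate argument shows that $BP$ satisfies both halves, and averaging transfers this to every most discriminating stable solution. It then remains to show that $LRS$ and the four axioms single out $BP$ (their Thm. 9). This is done using a lemma on the roots of stable solutions, the oddness of equilibrium weights, and a sequence of three auxiliary tournaments.

Recently, Brandt (2026) proved that $BP$ is the unique most discriminating solution even among all stable solutions that choose the winner from every pair. His proof also passes through $LRS$. Having fewer axioms to work with, it is considerably longer.

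In this paper, we prove the characterization of Brandt et al. by showing that every solution $S$ with the four properties satisfies $BP(T)\subseteq S(T)$ for all tournaments $T$. If the inclusion fails, there is a tournament in which $S$ chooses few alternatives, all of which have below-average score. This tournament can be made regular by weakening unchosen alternatives. Doing so does not affect the choice set, which contradicts regularity.

The argument needs no local reversals, doubling, roots, or oddness of equilibrium weights, and no average size of choice sets has to be computed. It relies only on the minimax theorem and on the uniqueness of the optimal strategy, both of which already underlie the definition of $BP$. The inclusion itself appears to be new: the characterizations of Brandt et al. (2018) and Brandt (2026) concern solutions that choose half of the alternatives on average, whereas ours makes no assumption on size.

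## 2 Tournament Solutions

### 2.1 Preliminaries

A *tournament* $T=(A,\succ)$ consists of a finite nonempty set $A$ of alternatives, taken from an infinite universe, and an asymmetric and connex relation $\succ$ on $A$. Its *order* is $|A|$. If $a\succ b$, we say that $a$ *dominates* $b$ and that the edge between them *starts* at $a$. We write $D(a)=\{b\in A: a\succ b\}$, and $T-a$ for the tournament obtained by deleting $a$.

The *skew-adjacency matrix* $G(T)=(g_{ab})$ has entries $g_{ab}=1$ if $a\succ b$, $g_{ab}=-1$ if $b\succ a$, and $g_{aa}=0$. The *net score* of $a$ is
$$s(a)=\sum_{b\in A}g_{ab}=2|D(a)|-(|A|-1).$$
Net scores sum to zero, and $T$ is *regular* if they all vanish. There is a regular tournament of every odd order $2k+1$: arrange the alternatives in a circle and let each dominate the next $k$.

A *tournament solution* $S$ assigns to every tournament $T$ a nonempty set $S(T)$ of its alternatives and is invariant under isomorphisms. For $B\subseteq A$, we write $S(B)$ for the choice from the subtournament on $B$.

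The first axiom relates the choices from different subtournaments.

**Definition 1.** $S$ is *stable* if, in every tournament and for all nonempty sets of alternatives $B$ and $C$,
$$S(B)\subseteq C\subseteq B\quad\text{implies}\quad S(C)=S(B),\tag{$\widehat\alpha$}$$
$$S(B)=S(C)\quad\text{implies}\quad S(B\cup C)=S(B).\tag{$\widehat\gamma$}$$

Brandt and Harrenstein (2011) showed that this is equivalent to the definition in terms of minimal stable sets.

The next two axioms say that additional wins do no harm and that nothing is discarded when all scores are equal.

**Definition 2.** $S$ is *monotonic* if $a\notin S(T)$ implies $a\notin S(T')$ whenever $T'$ results from $T$ by reversing edges that start at $a$.

**Definition 3.** $S$ is *regular* if it chooses every alternative of every regular tournament.

Given a tournament $\tilde T$ on $\{1,\dots,m\}$ and pairwise disjoint tournaments $T_1,\dots,T_m$, their *product* is obtained by replacing each $i$ with the *component* $T_i$. All edges between $T_i$ and $T_j$ are oriented like the edge between $i$ and $j$ in $\tilde T$.

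**Definition 4.** $S$ is *composition-consistent* if $S(T)=\bigcup_{i\in S(\tilde T)}S(T_i)$ for every such product $T$.

Finally, let $\mu_n(S)$ be the average of $|S(T)|$ over all labeled tournaments of order $n$. Following Brandt et al. (2018), $S$ is *more discriminating* than $S'$ if $\mu_n(S)<\mu_n(S')$ for some $n$. A member of a class of solutions is *most discriminating* if no member is more discriminating than it.

### 2.2 The Bipartisan Set

For every tournament $T=(A,\succ)$, there is exactly one probability distribution $p_T$ on $A$ such that
$$G(T)\,p_T\le 0\tag{1}$$
holds in every coordinate (Laffond et al., 1993; Fisher and Ryan, 1995). Distributions on subsets of $A$ will be extended by zero without further mention.

**Definition 5.** The *bipartisan set* $BP(T)$ is the support of $p_T$.

The following facts are well known (see Laslier, 1997; Brandt and Harrenstein, 2011). Each is verified by exhibiting a distribution that satisfies (1).

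**Proposition 1.** *$BP$ is stable, monotonic, regular, and composition-consistent.*

*Proof.* The distribution $p_T$ continues to satisfy (1) when an alternative outside its support is deleted or weakened. This gives $\widehat\alpha$ and monotonicity. If $BP(B)=BP(C)=X$, then $p_B=p_X=p_C$. This distribution satisfies (1) on $B\cup C$, which gives $\widehat\gamma$. In a regular tournament, the uniform distribution satisfies (1). In a product $T$, let $p(b)=p_{\tilde T}(i)\,p_{T_i}(b)$ for $b$ in $T_i$. Then $p$ has the required support, and
$$(G(T)p)_b=(G(\tilde T)p_{\tilde T})_i+p_{\tilde T}(i)\,(G(T_i)p_{T_i})_b\le 0.\qquad\square$$

## 3 Minimality of the Bipartisan Set

### 3.1 Weakening Unchosen Alternatives

We begin with a familiar consequence of $\widehat\alpha$ and monotonicity, known as *set-monotonicity* (see Brandt, 2015).

**Lemma 1.** *Let $S$ be monotonic and satisfy $\widehat\alpha$. Reversing an edge that starts at an unchosen alternative does not change the choice set.*

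*Proof.* Let $T'$ result from $T$ by reversing an edge that starts at $a\notin S(T)$. By monotonicity, $a\notin S(T')$. By $\widehat\alpha$, $S(T')=S(T'-a)=S(T-a)=S(T)$. $\square$

If the chosen alternatives are few and have low scores, such reversals suffice to make the tournament regular. We show this by reversing paths, a standard technique in the study of score sequences (see, e.g., Reid and Santana, 2015).

**Lemma 2.** *Let $X$ be a set of alternatives with nonpositive net scores in a tournament of odd order greater than $4|X|$. Then the tournament can be made regular by successively reversing edges that start outside $X$.*

*Proof.* Let the order be $2k+1$, so that $|X|\le k/2$. If the tournament is not regular, there are alternatives $u$ and $v$ with $|D(u)|>k>|D(v)|$. In particular, $u\notin X$. Let $R$ consist of $u$ and all alternatives reachable from $u$ by directed paths that avoid $X$.

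We claim that some directed path, all of whose edges start in $R$, leads from $u$ to an alternative with negative net score. This is clear if $v$ belongs to $R$ or is dominated by a member of $R$. Otherwise, $R\subseteq D(v)$ and hence $|R|<k$. Some $r\in R$ dominates at most half of $R$, and every other alternative that $r$ dominates lies in $X$. Thus $|D(r)|\le |R|/2+|X|<k$, and a path from $u$ to $r$ within $R$ proves the claim.

Reversing this path brings the net scores of both of its endpoints closer to zero by $2$ and leaves all others unchanged. As all net scores are even, those in $X$ remain nonpositive. We can therefore repeat the step until all net scores vanish. $\square$

### 3.2 The Characterization

We can now prove the main result. Its first step uses two known ideas. Odd weights are realized by regular components, as in Brandt et al. (2018, Thm. 9), and a disagreement with $BP$ is turned into integer weights by the minimax theorem, as in Brandt (2026, Lem. 10).

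**Theorem 1.** *Let $S$ be a monotonic, regular, and composition-consistent tournament solution that satisfies $\widehat\alpha$. Then $BP(T)\subseteq S(T)$ for every tournament $T$.*

*Proof.* Assume for contradiction that $BP(T)\not\subseteq S(T)$ for some $T=(A,\succ)$. Call a tournament *bad* if every alternative that $S$ chooses from it has negative net score.

We first construct a bad tournament. Consider the zero-sum game $G(T)$ in which the maximizing row player is confined to the rows in $S(T)$. This game has negative value, because a row strategy that guarantees $0$ would satisfy (1) and thus equal $p_T$, whose support is not contained in $S(T)$. By the minimax theorem, there are weights $w(a)\ge0$ such that
$$\sum_{a\in A}g_{xa}\,w(a)<0\quad\text{for all }x\in S(T).\tag{2}$$
Scale $w$ until these sums are below $-2|A|$ and then round each weight up to the nearest odd integer. This preserves (2). Now replace each $a\in A$ with a regular tournament of order $w(a)$. By composition-consistency, each alternative chosen from this product lies in the component of some $x\in S(T)$, so its net score is the sum in (2). Hence, the product is bad.

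Next, we make the fraction of chosen alternatives small. Let $H$ be a bad tournament of order $n$ from which $S$ chooses a fraction $\rho$ of the alternatives. Since net scores sum to zero, $\rho<1$. Replace every alternative of $H$ with a copy of $H$. Alternative $b$ in the copy that replaces $a$ has net score $n\,s(a)+s(b)$, where $s$ refers to $H$. By composition-consistency, it is chosen if and only if $a,b\in S(H)$. The new tournament is therefore bad, and its fraction of chosen alternatives is $\rho^2$. By repeating this, we obtain a bad tournament with choice set $X$ and order greater than $4|X|$.

If this order is even, and hence at least $4|X|+2$, delete one unchosen alternative. By $\widehat\alpha$, the choice set is still $X$, and each net score rises by at most $1$. In either case, the assumptions of Lemma 2 now hold. By Lemmas 1 and 2, we can make the tournament regular while its choice set remains the proper subset $X$. This contradicts the regularity of $S$. $\square$

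The characterization by Brandt et al. (2018, Cor. 3) is an immediate consequence.

**Corollary 1.** *The class of stable, monotonic, regular, and composition-consistent tournament solutions has exactly one most discriminating member, namely $BP$.*

*Proof.* By Proposition 1, $BP$ belongs to the class. Let $S\ne BP$ be another member. By Theorem 1, $BP(T)\subseteq S(T)$ for all $T$, and the inclusion is strict for some $T$. Hence, $\mu_n(BP)\le\mu_n(S)$ for all $n$, with strict inequality for some $n$. $\square$

**Remark 1.** Condition $\widehat\gamma$ plays no role in Theorem 1, so Corollary 1 remains true when stability is weakened to $\widehat\alpha$. By contrast, this weakening is not possible in the absence of the other three axioms (Brandt, 2026, Rem. 2).

**Remark 2.** Brandt et al. (2018, App. A.4) constructed a stable and monotonic solution that does not contain $BP$. Regularity and composition-consistency thus cannot both be omitted from Theorem 1. We do not know whether one of them can. Monotonicity is needed: applying $BP$ after reversing all edges satisfies the other axioms, but chooses the loser from every pair.

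## 4 Local Reversal Symmetry

The proof of Corollary 1 is complete and did not involve $LRS$. In this section, we show that the characterization in terms of $LRS$ (Brandt et al., 2018, Thm. 9) also follows from Theorem 1. Let $T^a$ be the tournament that results from $T$ by reversing all edges incident to $a$.

**Definition 6.** $S$ satisfies $LRS$ if, for every tournament $T$ of order at least two, each alternative $a$ is chosen from exactly one of $T$ and $T^a$.

**Corollary 2.** *A stable, monotonic, regular, and composition-consistent tournament solution satisfies $LRS$ if and only if it equals $BP$.*

*Proof.* That $BP$ satisfies $LRS$ is due to Brandt et al. (2018, Thm. 7). We include the short argument given by Brandt (2026). Let $G=G(T)$ and $q=p_{T-a}$. By the uniqueness in (1), $a\notin BP(T)$ if and only if $(Gq)_a\le0$. Passing to $T^a$ leaves $q$ unchanged and negates $(Gq)_a$, so it suffices to show that $(Gq)_a\ne0$.

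A skew-adjacency matrix of even order is invertible: modulo $2$ it equals $J-I$, where $J$ is the all-ones matrix, and $(J-I)^2\equiv I \pmod 2$. Let $B$ be the support of $q$. By (1) and $q^{\top}Gq=0$, the vector $Gq$ vanishes on $B$. If also $(Gq)_a=0$, then the skew-adjacency matrices of $B$ and of $B\cup\{a\}$ would both be singular. This is impossible because one of them has even order.

For the converse direction, let $S$ satisfy the four axioms and $LRS$. Theorem 1 gives $BP(T)\subseteq S(T)$ for all $T$, with equality at order one. At every larger order,
$$a\in S(T)\ \Longrightarrow\ a\notin S(T^a)\ \Longrightarrow\ a\notin BP(T^a)\ \Longrightarrow\ a\in BP(T).$$
Hence, $S=BP$. $\square$

**Remark 3.** Brandt et al. (2018, Thm. 5 and Cor. 2) also showed that no stable solution $S$ is more discriminating than $BP$, whether or not $S$ satisfies the other axioms. We have not used this bound. For completeness, here is their doubling argument in matrix form.

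Suppose that $a$ is chosen from neither $T$ nor $T^a$. Let $M=G(T-a)$, let $z$ be the column vector $(g_{ab})_{b\ne a}$, and consider the tournament with skew-adjacency matrix
$$\begin{pmatrix}M&zz^{\top}\\-zz^{\top}&M\end{pmatrix}.$$
It consists of two disjoint copies $B$ and $C$ of $T-a$. Adding one alternative of either copy to the other copy yields $T$ or $T^a$, with the added alternative in the role of $a$. By $\widehat\alpha$, $S(B\cup\{c\})=S(B)$ for all $c\in C$, and so $S(B\cup C)=S(B)$ by $\widehat\gamma$. Likewise $S(B\cup C)=S(C)$, a contradiction. Pairing each $T$ with $T^a$ now gives $\mu_n(S)\ge n/2=\mu_n(BP)$ for all $n\ge2$.
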